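\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14.5cm,hcentering]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{example}[theo]{Example}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Spc}{\mathbf{Spc}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\hMod}{\mathbf{hMod}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title{A criterion for the rigidification of homotopy models}
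\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caviglia and Horel proved that the homotopy models of a fully faithful limit sketch with finite connected cones can be replaced by strict ones. We replace these three hypotheses by a necessary and sufficient condition: the homotopy models of an arbitrary limit sketch can be rigidified exactly when the free ones are discrete. This follows from a criterion for transferring a localization of the projective model structure to a Quillen equivalent semi-model structure on strict models. We deduce rigidification theorems for infinitary algebraic theories and for clans, and we prove that abelian presheaves on any test category model the connective derived category of $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic structure on spaces can be imposed in two ways. One may ask that certain cones be limits, or that they be homotopy limits. The rigidification problem asks when the two choices lead to the same homotopy theory. They do for monoids. They do not for $\Gamma$-spaces, whose strict models are merely simplicial commutative monoids.

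There are two main positive answers. Badzioch \cite{Ba1} and Bergner \cite{Be} treat finitary algebraic theories. Caviglia and Horel \cite{CH}, extending \cite{Ho}, treat sketches whose cones are finite and connected and whose representable functors are models. This covers operads and $n$-categories, and their theorem applies to a large class of categories of spaces and to every localization of the projective model structure.

Some further results are known. Badzioch \cite[Section 2]{Ba2} gives a sufficient condition for semi-theories in terms of the unit on representables, which is the closest ancestor of our criterion. Rosick\'y \cite[Theorem 5.1]{Ro} shows that rigidification of objects is equivalent to rigidification of the homotopy theory for normal finite sketches with cofibrant weights. Ordinary pullbacks are not of that kind. Infinitary theories are treated under a Mal'cev hypothesis in \cite{Bal,BP}.

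Our aim is an exact criterion. We work in the following situation.

\begin{assu}\label{assumptions}\hspace{0pt}
\begin{enumerate}
\item $\T$ is a small category, and $\X$ is a replete full reflective subcategory of $\Set^\T$ closed under $\kappa$-filtered colimits for some regular cardinal $\kappa$. We call $\X$ \textbf{finitary} if one can take $\kappa=\omega$.
\item $\S$ is the topos of sheaves on a small site $C$. It has a left proper combinatorial model structure in which every cofibration is a monomorphism.
\item Either $\X$ is finitary, or the topology of $C$ is trivial.
\item $\M$ is the left Bousfield localization of the projective model structure on $\S^\T$ at a set of maps.
\end{enumerate}
\end{assu}

Let $\A=\S\otimes\X\subset\S^\T$ be the category of objects of $\X$ internal to $\S$, with inclusion $N$ and reflection $F$. We say that $\M$ \textbf{rigidifies} if $\A$ has a semi-model structure whose fibrations and weak equivalences are created by $N:\A\to\M$, and for which $(F,N)$ is a Quillen equivalence. The underlying $\infty$-categories are then equivalent.

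In these terms, the main theorem of Caviglia and Horel \cite[Theorem 5.9]{CH} says that $\M$ rigidifies, with a full model structure on $\A$, when $\X$ is finitary, contains the representables $y(t)=\T(t,-)$ and is closed under coproducts. We drop these conditions on $\X$. The model structure on $\S$ will be asked to be \emph{regular} (Definition \ref{defi: regular}), which is true of simplicial sets, simplicial presheaves, simplicial sheaves and all their localizations.

\begin{theo*}[\ref{theo: main}]
Under Assumption \ref{assumptions}, and for $\S$ regular, $\M$ rigidifies if and only if the unit $Y\to NFY$ is a weak equivalence for every free diagram $Y=\coprod_t K_t\otimes y(t)$ with the $K_t$ cofibrant.
\end{theo*}

Regularity is not needed when these units are isomorphisms. That case is Theorem \ref{theo: connected}. It contains the theorem of \cite{CH} and removes its compactness hypothesis over presheaf toposes. For homotopy models of a sketch, the criterion no longer involves $\S$.

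\begin{theo*}[\ref{theo: sketch}]
For an arbitrary limit sketch $(\T,L)$, the following are equivalent.
\begin{enumerate}
\item The free homotopy model on any family of sets is discrete.
\item Every homotopy model in simplicial sets is levelwise equivalent to a strict model.
\item The model category of homotopy models in simplicial sets rigidifies.
\item For every regular $\S$ as in Assumption \ref{assumptions}, the model category of homotopy models in $\S$ rigidifies, and so do all its left Bousfield localizations.
\end{enumerate}
\end{theo*}

We give three applications. First, the theorem of Badzioch and Bergner holds for theories of any bounded arity, with no Mal'cev hypothesis. Second, the homotopy models of any clan are presented by strict models that send display maps to fibrations. Third, abelian presheaves on every test category model the connective derived category of $\Z$. This is a form of the Dold--Kan correspondence conjectured by Grothendieck \cite{Gr}, which Hubert \cite{Hu} recently proved under an additional hypothesis.

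Section \ref{sec: counterexamples} shows that three features of these statements are forced. The semi-model structure need not be a model structure, the second theorem fails without regularity, and the first fails without Assumption \ref{assumptions}(3). We do not know whether regularity can be omitted from the first theorem. A reader interested in the applications can start with Sections \ref{sec: sketches} and \ref{sec: applications}.

\section{A few facts on regular model structures}

We write $\Spc$ for the $\infty$-category of spaces and regard sets as discrete spaces. Let $\hC$ and $\mathcal P(C)$ denote presheaves of sets and of spaces on $C$, and let $a:\hC\to\S$ be sheafification. The word \emph{objectwise} refers to the objects of $C$, and \emph{levelwise} to those of $\T$.

A cocone in $\hC$ or in $\hC^\T$ is \textbf{exact} if each of its evaluations is a colimit cocone in $\Spc$. Coproducts, filtered colimits and pushouts along monomorphisms are exact. So is an augmented simplicial object whose evaluations admit extra degeneracies. These extra degeneracies need not be natural in the object at which one evaluates.

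\begin{defi}\label{defi: regular}
A functor $h$ from $\S$ or $\S^\T$ to a cocomplete $\infty$-category is \textbf{regular} if $ha$ sends exact cocones to colimit cocones. The model structure on $\S$ is \textbf{regular} if its localization functor $\gamma:\S\to\mathcal C=\S[W^{-1}]$ is regular.
\end{defi}

A regular functor preserves coproducts, filtered colimits and pushouts along monomorphisms, since these are sheafifications of exact cocones.

\begin{lemm}\label{lemm: regular}
The model structure on $\S$ is regular if and only if $\gamma a$ is the restriction of a colimit preserving functor $\Gamma:\mathcal P(C)\to\mathcal C$.
\end{lemm}

\begin{proof}
The exact cocones are those that are colimit cocones in $\mathcal P(C)$, so the condition is sufficient. The canonical cocone indexed by $C/X$ with tip $X\in\hC$ is exact. If $\gamma$ is regular, then $\gamma a$ is therefore the left Kan extension of its restriction to $C$. Hence it agrees with the colimit preserving extension of that restriction \cite[Section 5.1.5]{HTT}.
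\end{proof}

For presheaves, this is Cisinski's notion of regularity \cite[Section 3.4]{Ci}.

\begin{example}
Left Bousfield localization preserves regularity. Simplicial presheaves on a category $I$, with the projective or injective structure, are regular: take $C=I\times\Delta$ and $\Gamma=\colim_{\Delta\op}$. Simplicial sheaves with the local model structure are regular, since $X\to aX$ is a local weak equivalence. The model structure for quasi-categories is regular by \cite{JT}. By \cite{Du}, every combinatorial model category is Quillen equivalent to a regular one.
\end{example}

We use semi-model structures in the following sense (see \cite{Bar}). There are three classes of maps, closed under retracts. The weak equivalences satisfy two-out-of-three, and the fibrations are closed under composition and pullback. The cofibrations and trivial fibrations form a weak factorization system. The other factorization axiom is required only for maps with cofibrant source, and the other lifting axiom only for trivial cofibrations with cofibrant source. Quillen equivalences are defined as usual.

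\section{The setup}

We keep Assumption \ref{assumptions} throughout. The category $\A$ consists of the $P\in\S^\T$ such that $P(c)\in\X$ for all $c\in C$. It is a small orthogonality class, hence reflective and locally presentable \cite{AR}. We write $\eta:\id\to NF$ for the unit.

Let $U$ send a diagram to its underlying family of objects. Its left adjoint is
\[
EK=\coprod_{t\in\T}K_t\otimes y(t),\qquad (EK)(s)=\coprod_{t\to s}K_t .
\]
Put $\Phi=FE$. We use the same letters for the corresponding functors on sets, and a hat when these are applied objectwise to presheaves.

\begin{lemm}\label{lemm: sheafification}
For $Y\in\hC^\T$, the sheafification of $Y\to\widehat{NF}Y$ is the unit $\eta_{aY}$. If $\X$ is finitary, then $N$ preserves filtered colimits.
\end{lemm}

\begin{proof}
Sheafification sends objectwise $\X$-valued presheaves into $\A$. This is clear for the trivial topology. Otherwise $\X$ is finitary, and the plus construction is built from limits and filtered colimits, under which $\X$ is closed. So $a\widehat{NF}Y$ lies in $\A$, and it has the universal property of the reflection of $aY$. Filtered colimits in $\S^\T$ are sheafifications of objectwise ones, which gives the second claim.
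\end{proof}

\begin{lemm}\label{lemm: trivial fibrations}
Suppose that $\S$ is regular, and let $K'\to K$ be a family of trivial fibrations. Then $EK'\to EK$ and $N\Phi K'\to N\Phi K$ are levelwise weak equivalences.
\end{lemm}

\begin{proof}
The first claim holds because $\gamma$ preserves coproducts. For the second, fix $s\in\T$ and put $\phi(D)=(N\Phi D)(s)$ for a family of sets $D$. The functor $\phi$ preserves $\kappa$-filtered colimits. Let $\mathcal K$ be the category of families with fewer than $\kappa$ elements in all, and let $\mathcal E$ be the category of pairs $(n,x)$ with $n\in\mathcal K$ and $x\in\phi(n)$.

Consider the category of triples $(n,x,n\to D)$. Projecting to $\mathcal E$ identifies its classifying space with the homotopy colimit of $(n,x)\mapsto\mathrm{Hom}(n,D)$ over $\mathcal E\op$. Projecting to $\mathcal K/D$ identifies it with the homotopy colimit of the sets $\phi(n)$ over this $\kappa$-filtered category, which is $\phi(D)$.

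Hence the cocone in $\hC$ from the sheaves $K^n=\prod_tK_t^{n_t}$ to the presheaf $\phi\circ K$ is exact. By Lemma \ref{lemm: sheafification} and regularity,
\[
\gamma\big((N\Phi K)(s)\big)\simeq\colim_{(n,x)\in\mathcal E\op}\gamma(K^n),
\]
naturally in $K$. Each map $(K')^n\to K^n$ is a trivial fibration, and the claim follows.
\end{proof}

We will use two regular functors on $\S^\T$. The identity functor is always regular, since an exact cocone is a colimit cocone in $\hC^\T$. If $\S$ is regular, then so is the localization functor $\S^\T\to\M[W^{-1}]$. Indeed, the projective structure presents $\mathcal C^\T$ \cite[Proposition 1.3.4.25]{HA}, and $\mathcal C^\T\to\M[W^{-1}]$ is a left adjoint.

\section{Construction of the semi-model structure}

A \textbf{cell} is a map $EK\to EK'$ induced by a family of monomorphisms. The usual generating cofibrations of $\M$ are cells. A \textbf{relative cell complex} is a transfinite composite of pushouts of cells in $\S^\T$, or of their images under $F$ in $\A$. A \textbf{cell complex} in $\A$ is the target of a relative cell complex with initial source. A \textbf{cellular chain} is a continuous chain in $\A$ that starts at a cell complex and whose successive maps are relative cell complexes.

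Until Proposition \ref{prop: transfer}, we fix a regular functor $h$ on $\S^\T$ that inverts $\eta_{EK}$ for every family $K$. The maps inverted by $h$ are called $h$-equivalences.

\begin{defi}
An object $Y\in\S^\T$ is \textbf{tame} if $\eta_{Y\sqcup EZ}$ is an $h$-equivalence for every family $Z$ of objects of $\S$.
\end{defi}

The initial object is tame by hypothesis, and retracts of tame objects are tame. If $Y$ is tame, so is $NFY$, because $Y\sqcup EZ\to NFY\sqcup EZ$ is inverted by both $h$ and $F$.

As in \cite[Lemma 5.1]{CH}, the next lemma rests on the idea that attaching a cell along a monomorphism is locally a coproduct. We use this to split a bar construction.

\begin{lemm}\label{lemm: cell}
If $Y$ is tame and $EK\to EK'$ is a cell, then any pushout $Y'=Y\sqcup_{EK}EK'$ is tame.
\end{lemm}

\begin{proof}
The object $Y'\sqcup EZ$ is obtained from $Y$ by attaching the cell induced by $K\to K'\sqcup Z$. So it is enough to show that $\eta_{Y'}$ is an $h$-equivalence. In $\hC^\T$, let $B_{-1}$ be the pushout of $Y\leftarrow\widehat EK\to\widehat EK'$, and form the bar construction
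\[
B_n=Y\sqcup(\widehat EK)^{\sqcup n}\sqcup\widehat EK',\qquad n\geq0,
\]
augmented over $B_{-1}$. Fix $c\in C$ and write $K'(c)=K(c)\sqcup D$. Then $B_\bullet(c)$ is the coproduct of the constant object $ED$ with the bar construction of
\[
Y(c)\longleftarrow E(K(c))\xrightarrow{\ \id\ }E(K(c)).
\]
It therefore has extra degeneracies in $\Set^\T$, and these survive the application of $NF$.

Thus both $B_\bullet\to B_{-1}$ and $\widehat{NF}B_\bullet\to\widehat{NF}B_{-1}$ are exact. By regularity and Lemma \ref{lemm: sheafification}, $h(\eta_{Y'})$ is the colimit of the maps $h(\eta_{aB_n})$. These are equivalences, since $aB_n=Y\sqcup E(K^{\sqcup n}\sqcup K')$ and $Y$ is tame.
\end{proof}

\begin{lemm}\label{lemm: chain}
Let $(Y_\alpha)_{\alpha<\lambda}$ be a chain of tame objects, with $\lambda$ a limit ordinal. Suppose that $\X$ is finitary or that $(FY_\alpha)$ is a cellular chain. Then $\colim Y_\alpha$ is tame.
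\end{lemm}

\begin{proof}
The chain $(Y_\alpha\sqcup EZ)$ satisfies the same hypotheses, so it is enough to treat the unit at $\colim Y_\alpha$. Put $P_\alpha=FY_\alpha$, and let $P$ be their colimit in $\A$. The unit factors as
\[
\colim Y_\alpha\longrightarrow\colim NP_\alpha\xrightarrow{\ \theta\ }NP .
\]
The first map is an $h$-equivalence, since $h$ preserves filtered colimits. If $\X$ is finitary, then $\theta$ is an isomorphism. We may therefore assume that $\S=\hC$, so that colimits in $\A$ are computed objectwise in $\X$.

Let $G=\Phi UN$, a comonad on $\A$, and let $G^{\bullet+1}P_\alpha\to P_\alpha$ be the standard resolution. Put $Q_n=\colim_\alpha G^{n+1}P_\alpha$, computed in $\A$. We obtain a map of augmented simplicial objects
\[
\theta_\bullet:\colim_\alpha NG^{\bullet+1}P_\alpha\longrightarrow NQ_\bullet,\qquad\theta_{-1}=\theta .
\]
Its source is exact, because the standard resolution has natural extra degeneracies after applying $UN$.

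Its target is exact too. Fix $c\in C$. Attaching a cell replaces the value at $c$ by its coproduct with $\Phi(K'(c)\smallsetminus K(c))$. By induction, the chain $(P_\alpha(c))$ is isomorphic to the image under $\Phi$ of a chain $(D_\alpha)$ of families of sets. The resolution $G^{\bullet+1}\Phi D\to\Phi D$ has extra degeneracies in $\X$ that are natural in $D$. They pass to the colimit and split $Q_\bullet(c)\to P(c)$.

Finally let $n\geq0$ and put $Z_\alpha=UNG^nP_\alpha$. Then $\theta_n$ is the map
\[
\colim N\Phi Z_\alpha\longrightarrow N\Phi(\colim Z_\alpha).
\]
Both sides receive compatible $h$-equivalences from $E(\colim Z_\alpha)$, so $\theta_n$ is an $h$-equivalence. By regularity, so is $\theta$.
\end{proof}

\begin{prop}\label{prop: tame}
If $P$ is a cell complex in $\A$, then $NP$ is tame, and so is the target of every relative cell complex with source $NP$. Every cofibrant object of $\M$ is tame.
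\end{prop}

\begin{proof}
Let $(P_\alpha)$ be a presentation of $P$. Then
\[
P_0=F\varnothing,\qquad P_{\alpha+1}=F(NP_\alpha\sqcup_{EK}EK'),\qquad P_\lambda=F(\colim_{\alpha<\lambda}NP_\alpha)
\]
for $\lambda$ a limit ordinal. Lemmas \ref{lemm: cell} and \ref{lemm: chain} show inductively that each $NP_\alpha$ is tame.

Now suppose that $Y_0$ is tame and that $FY_0$ is a cell complex. The same lemmas show that every stage of a relative cell complex with source $Y_0$ is tame. Apply this to $Y_0=NP$ and to $Y_0=\varnothing$, and use closure under retracts.
\end{proof}

\begin{prop}\label{prop: transfer}
Suppose that $h$ is either the localization functor of $\M$ or the identity. Then $\M$ rigidifies. The $\infty$-category $\M[W^{-1}]$ is the localization of $\A$, and also of its full subcategory of fibrant objects, at the weak equivalences. If $\X$ is finitary and $NP$ is tame for all $P\in\A$, then the semi-model structure is a model structure.
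\end{prop}

\begin{proof}
In both cases $h$-equivalences are weak equivalences. Let $I$ be the usual generating cofibrations of $\M$, and let $J$ be a set of generating trivial cofibrations. We may assume that $J$ consists of relative $I$-cell complexes. Indeed, factor $j\in J$ as such a complex $j'$ followed by a trivial fibration. Then $j'$ is a trivial cofibration, and $j$ is a retract of $j'$.

The fibrations and trivial fibrations of $\A$ are the maps with the right lifting property against $FJ$ and $FI$ respectively. By the small object and retract arguments, the semi-model structure exists as soon as every relative $FJ$-cell complex with cofibrant source $P_0$ is a weak equivalence. Now $P_0$ is a retract of a cell complex $P_0'$, and the given map is a retract of its pushout along $P_0\to P_0'$. So we may assume that $P_0$ is a cell complex. The stages $P_\alpha$ then form a cellular chain.

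At a successor stage, $NP_\alpha\to NP_{\alpha+1}$ factors as
\[
NP_\alpha\longrightarrow Y\xrightarrow{\ \eta_Y\ }NFY=NP_{\alpha+1},
\]
where the first map is a pushout of a map in $J$. The second is an $h$-equivalence by Proposition \ref{prop: tame}. At a limit stage, $\colim NP_\alpha\to NP_\lambda$ is an $h$-equivalence by Lemma \ref{lemm: chain}. If $h$ is the localization functor, it preserves filtered colimits, and induction shows that it inverts every $NP_0\to NP_\alpha$. If $h$ is the identity, each of these maps is a transfinite composite of trivial cofibrations. This proves existence.

If $\X$ is finitary and every $NP$ is tame, Lemmas \ref{lemm: cell} and \ref{lemm: chain} make the same argument work for arbitrary $P_0$. We then obtain a model structure.

By Proposition \ref{prop: tame}, the unit is a weak equivalence on cofibrant objects. Since $N$ creates weak equivalences, $(F,N)$ is a Quillen equivalence. If $Q$ is a cofibrant replacement functor on $\M$, the natural weak equivalences $\id\leftarrow Q\to NFQ$ and $FQN\to\id$ show that $N$ and $FQ$ induce inverse equivalences of localizations. Finally, functorial cofibrant replacement in $\A$ preserves fibrant objects. Following it by fibrant replacement gives an inverse, after localization, to the inclusion of the fibrant objects.
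\end{proof}

\begin{theo}\label{theo: main}
Under Assumption \ref{assumptions}, suppose that $\S$ is regular. Then $\M$ rigidifies if and only if $\eta_{EK}$ is a weak equivalence for every family $K$ of cofibrant objects. In that case all the conclusions of Proposition \ref{prop: transfer} hold, with $h$ the localization functor of $\M$.
\end{theo}

\begin{proof}
Suppose that $\M$ rigidifies. The object $EK$ is cofibrant, so $\Phi K$ has a fibrant replacement $P$. Both $EK\to NP$ and $N\Phi K\to NP$ are weak equivalences, hence so is $\eta_{EK}$.

Conversely, assume the condition. By Lemma \ref{lemm: trivial fibrations} applied to a cofibrant replacement, it holds for every family $K$. Proposition \ref{prop: transfer} now applies.
\end{proof}

\begin{theo}\label{theo: connected}
Under Assumption \ref{assumptions}, and without regularity, the following hold.
\begin{enumerate}
\item If every coproduct of representables lies in $\X$, then $\M$ rigidifies. This condition is necessary when $\S$ is the category of simplicial sets and $\M$ is the projective structure.
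\item If moreover $\X$ is closed under coproducts, then $\A$ is a left proper model category and $N$ preserves and reflects cofibrations. It is right proper if $\M$ is.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By Lemma \ref{lemm: sheafification}, every $\eta_{EK}$ is an isomorphism, so we may take $h=\id$ in Proposition \ref{prop: transfer}. For necessity, apply Theorem \ref{theo: main} to a family of sets $D$. The map $\eta_{ED}$ is then a levelwise weak equivalence of constant simplicial sets, hence an isomorphism.

(2) We claim that the target $Y$ of any cofibration $NP\to Y$ lies in $\A$. It suffices to treat relative cell complexes. If $\S=\hC$, then $Y(c)$ is a coproduct of $NP(c)$ with representables, so it lies in $\X$. If $\X$ is finitary, a single cell attachment is the sheafification of a presheaf of this form, and $\A$ is closed under filtered colimits. This proves the claim.

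Hence $N$ sends relative $FI$- and $FJ$-cell complexes to relative $I$- and $J$-cell complexes. This gives the model structure and shows that $N$ preserves cofibrations. It reflects them because $FN\cong\id$. By the claim, $N$ preserves pushouts along cofibrations. It also preserves pullbacks, so properness is inherited from $\M$.
\end{proof}

\section{Rigid limit sketches}\label{sec: sketches}

A limit sketch $(\T,L)$ is a small category with a set of cones. Let $\X$ be its category of models in sets, so that $\A$ is its category of strict models in $\S$. If the cones are finite, then $\X$ is finitary.

For a presentable $\infty$-category $\mathcal C$, let $\Mod(\mathcal C)\subset\mathcal C^\T$ consist of the functors that send the cones of $L$ to limit cones. We call these \textbf{homotopy models} and write $\ell$ for the reflection onto them. The discrete objects of $\Mod(\Spc)$ form the category $\X$.

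Let $\hMod_\S$ be the left Bousfield localization of $\S^\T$ whose fibrant objects are the levelwise fibrant homotopy models. It is constructed in \cite[Section 7.1]{CH} by an argument valid for any sketch, and it presents $\Mod(\S[W^{-1}])$.

\begin{defi}
The sketch is \textbf{rigid} if $\ell(ED)\in\Mod(\Spc)$ is discrete for every family of sets $D$.
\end{defi}

If $\ell(ED)$ is discrete, it has the universal property of $\Phi D$. So the sketch is rigid exactly when $\ell$ inverts every map $ED\to N\Phi D$.

\begin{lemm}\label{lemm: Gamma}
Suppose that $\S$ is regular, and let $h$ be the localization functor of $\hMod_\S$. There is a colimit preserving functor
\[
\overline\Gamma:\Mod(\Spc)^{C\op}\longrightarrow\Mod(\mathcal C)
\]
such that $ha\simeq\overline\Gamma\ell$ on $\hC^\T$, where $\ell$ is applied objectwise.
\end{lemm}

\begin{proof}
The functor $\Gamma$ of Lemma \ref{lemm: regular} has a right adjoint. This preserves limits, so it induces a functor $\Mod(\mathcal C)\to\Mod(\Spc)^{C\op}$. Its left adjoint $\overline\Gamma$ satisfies $\overline\Gamma\ell\simeq\ell\Gamma$, and $\ell\Gamma$ restricts to $ha$.
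\end{proof}

\begin{theo}\label{theo: sketch}
For any limit sketch, the following are equivalent.
\begin{enumerate}
\item The sketch is rigid.
\item Every homotopy model in simplicial sets is levelwise equivalent to a strict model.
\item $\hMod_\S$ rigidifies when $\S$ is the category of simplicial sets.
\item For every regular $\S$ satisfying Assumption \ref{assumptions}, $\hMod_\S$ rigidifies, and so does its left Bousfield localization at any set of maps.
\end{enumerate}
\end{theo}

\begin{proof}
(1)$\Rightarrow$(4). By Lemma \ref{lemm: sheafification}, $\eta_{EK}$ is the sheafification of a map whose value at $c$ is $E(K(c))\to N\Phi(K(c))$. This map is inverted by $\ell$. By Lemma \ref{lemm: Gamma}, $\eta_{EK}$ is a weak equivalence in $\hMod_\S$, hence in any further localization. Apply Theorem \ref{theo: main}.

(4)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(2). Up to levelwise equivalence, a homotopy model $Y$ is cofibrant and fibrant. Let $FY\to P$ be a fibrant replacement. Then $Y\to NP$ is a weak equivalence between fibrant objects, hence a levelwise equivalence.

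(2)$\Rightarrow$(1). Choose a strict simplicial model $P$ equivalent to $\ell(ED)$, and let $P_0\in\X$ be its model of vertices. A map out of $ED$ is a family of points, and every point is homotopic to a vertex. So the unit $ED\to\ell(ED)$ factors up to homotopy through $P_0\to P\simeq\ell(ED)$. Since $P_0$ is a homotopy model, we obtain maps
\[
\ell(ED)\longrightarrow P_0\longrightarrow\ell(ED).
\]
Their composite is homotopic to the identity, by the universal property of $\ell(ED)$. A retract of a discrete object is discrete.
\end{proof}

Following \cite{CH}, we call a sketch \textbf{fully faithful} if its representables are models, that is, if its cones are limit cones in $\T$.

\begin{prop}\label{prop: rigid}
A fully faithful sketch is rigid in each of the following cases.
\begin{enumerate}
\item Its cones have connected bases, of any size.
\item Its cones have $\kappa$-small bases, $\T$ has $\kappa$-small products, and these are preserved by the homotopy models in spaces.
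\end{enumerate}
\end{prop}

\begin{proof}
In case (1), $ED$ is already a model, because coproducts of sets commute with connected limits.

In case (2), suppose first that $D$ has fewer than $\kappa$ elements, and write $t_d$ for the sort of $d\in D$. Then $ED\to y(\prod_dt_d)$ is inverted by $\ell$, and its target is a discrete model. For general $D$, the map $ED\to N\Phi D$ is a $\kappa$-filtered colimit of such maps, so $\ell$ inverts it as well.
\end{proof}

\begin{example}
Let $L$ require that every arrow of a finite category $\T$ be inverted. The cones are finite and connected. Homotopy models are local systems on $B\T$, and the value of $\ell(y(t))$ at $s$ is the space of paths from $t$ to $s$. So the sketch is rigid if and only if $B\T$ is a $1$-type. Full faithfulness is therefore not necessary, but it cannot simply be deleted from \cite[Theorem 7.4]{CH}.
\end{example}

\begin{example}
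Let $\T$ be the commutative square with initial vertex $w$, middle vertices $u,v$ and final vertex $z$. Let $L$ consist of the product cone $u\leftarrow w\to v$. This sketch is finite and fully faithful. A homotopy model $X$ amounts to three spaces and a map from the join $X(u)*X(v)$ to $X(z)$. The free one on two points of sort $u$ and two of sort $v$ has $X(z)\simeq S^1$. The sketch is not rigid, so connectedness cannot simply be deleted either.
\end{example}

\section{Sharpness of the hypotheses}\label{sec: counterexamples}

\begin{example}[The semi-model structure need not be a model structure]
Failures of this kind are known from work of Voevodsky \cite{Vo}. Here is a small one.

Let $\T$ be the algebraic theory with sorts $p,u,v$, an operation $f:u\to v$, and the axiom that $f(x)=f(x')$ in the context $x,x':u,\ z:p$. Thus $f$ is constant as soon as $p$ is inhabited. Let $\M$ be the localization of simplicial homotopy models at $j:\varnothing\to y(p)$. It rigidifies by Proposition \ref{prop: rigid} and Theorem \ref{theo: sketch}. The obvious map of strict models
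\[
(\varnothing,\ \partial\Delta^1\hookrightarrow\Delta^1)\longrightarrow(\varnothing,\ \partial\Delta^1\to\Delta^0)
\]
is a levelwise weak equivalence. Taking the coproduct with $Fy(p)$ turns it into
\[
(\Delta^0,\ \partial\Delta^1\to\Delta^1/\partial\Delta^1)\longrightarrow(\Delta^0,\ \partial\Delta^1\to\Delta^0).
\]
Both objects are homotopy models with contractible value at $p$, and the map is not a levelwise equivalence. So it is not a weak equivalence in $\M$. If $\A$ were a model category, pushouts of $Fj$ would be weak equivalences, contradicting two-out-of-three.
\end{example}

\begin{example}[Theorem \ref{theo: sketch} needs regularity]
Let $\S$ be the category of simplicial sets with an action of $G=\{1,g\}$. Take the monomorphisms as cofibrations, and the maps that are equivalences on underlying spaces and on fixed points as weak equivalences. This presents presheaves of spaces on the orbit category of $G$.

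The theory of abelian groups is rigid. It has a homotopy model in $\S$ with contractible fixed points and with underlying group $\Z$, on which $G$ acts trivially. For a strict model $P$, the map $1+g:P\to P$ factors through $P^G$, so it vanishes on $\pi_0P$ when $P^G$ is connected. On $\Z$ it is multiplication by $2$. Hence this homotopy model is not equivalent to a strict one.
\end{example}

\begin{example}[Theorems \ref{theo: main} and \ref{theo: connected} need Assumption \ref{assumptions}(3)]
Let $\X$ be the category of towers of sets. Let $\T\op$ be its full subcategory on the representable towers $\xi_m$, the terminal tower $\xi_\infty=\colim\xi_m$, and $\zeta=(\Z/2^m)_{m\geq0}$. These towers are connected, so the nerve embeds $\X$ in $\Set^\T$ as a subcategory that contains the representables and is closed under coproducts. Let $\S$ be simplicial sheaves on $\mathbb R$ with the local injective structure, and let $\M$ be the projective structure.

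Every $EK$ lies in $\A$. Indeed, its sections over a connected open set form a coproduct of representables, and every open set is a disjoint union of connected ones.

Put $V_2=\mathbb R\smallsetminus\{0\}$ and $V_1=V_2\smallsetminus\{1/n:n\geq1\}$. Build a cofibrant object $Y$ in three steps.
\begin{enumerate}
\item Start with $V_1\otimes y(\xi_\infty)$.
\item Attach the cell $V_1\otimes y(\zeta)\to V_2\otimes y(\zeta)$ along the unique map $\zeta\to\xi_\infty$.
\item Attach the cell $V_2\otimes y(\xi_\infty)\to\mathbb R\otimes y(\xi_\infty)$ along the zero map $\xi_\infty\to\zeta$.
\end{enumerate}
The \'etale space of $Y(\xi)$ is $\mathbb R$ with each point $1/n$ replaced by the set $\mathrm{Hom}(\xi,\zeta)$. Its global sections are the sequences in this set that are eventually zero. Now
\[
\bigoplus_n\Z_2\longrightarrow\lim_m\bigoplus_n\Z/2^m
\]
misses the element $(2^n)_n$, so $Y\notin\A$. Since $Y$ and $NFY$ are simplicially constant, $\eta_Y$ is not a weak equivalence, and $\M$ does not rigidify.
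\end{example}

\section{Applications}\label{sec: applications}

\subsection{Infinitary algebraic theories}

Let $\T$ be a small category with $\kappa$-small products, and let $L$ consist of these products. For $\kappa>\omega$, a strict simplicial algebra need not be a homotopy algebra, because infinite products of simplicial sets need not be homotopy products. It is one when it is levelwise Kan. Mal'cev theories are those for which the Kan condition is automatic \cite{Bal,BP}. They are treated there even for unbounded arities. For bounded arities, no hypothesis is needed.

\begin{coro}
The $\infty$-category of functors $\T\to\Spc$ preserving $\kappa$-small products is the localization, at the levelwise equivalences, of the category of strict $\T$-algebras in Kan complexes.
\end{coro}

\begin{proof}
The sketch is rigid by Proposition \ref{prop: rigid}. The fibrant objects of $\A$ are the strict algebras in Kan complexes, and weak equivalences between them are levelwise. Apply Theorems \ref{theo: sketch} and \ref{theo: main}.
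\end{proof}

\subsection{Clans}

A \textbf{clan} is a small category $\T$ with a terminal object $1$ and a class of \emph{display maps}. This class contains the isomorphisms and the maps $t\to1$, is closed under composition, and is stable under pullbacks, which are required to exist \cite{Fr}. Clans encode generalized algebraic theories. Let $L$ consist of the terminal object and the pullbacks of display maps. This sketch is rigid by Proposition \ref{prop: rigid}(2).

Here one wants strict models that also send display maps to fibrations. We call them \textbf{display-fibrant}. They are levelwise fibrant homotopy models. Leena Subramaniam \cite{LS} conjectured a rigidification theorem for dependently sorted algebraic theories. The next result is such a theorem for all clans, at the level of $\infty$-categories. We do not discuss the particular model structures of that conjecture.

\begin{theo}
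Let $\T$ be a clan and let $\S=\hC$ be regular. The localization of the category of display-fibrant strict models at the levelwise equivalences is equivalent to $\Mod(\mathcal C)$.
\end{theo}

\begin{proof}
Write $K\odot t=F(K\otimes y(t))$. For a monomorphism $k:K\to K'$ and a display map $p:t\to s$, consider
\[
k\,\square\,p:\ (K\odot t)\sqcup_{K\odot s}(K'\odot s)\longrightarrow K'\odot t .
\]
A map $P\to P'$ has the right lifting property against $k\,\square\,p$ exactly when $P(t)\to P(s)\times_{P'(s)}P'(t)$ has it against $k$.

The small object argument, with $k$ ranging over the generating cofibrations, gives a natural map $QP\to P$ whose source is built from these cells. It is a levelwise trivial fibration, as one sees by taking $s=1$. If $P$ is display-fibrant, so is $QP$. With $k$ ranging over the generating trivial cofibrations, we get a natural map $QP\to RQP$ with display-fibrant target.

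It suffices to prove that $QP\to RQP$ is a weak equivalence. For then $RQ$ is inverse, after localization, to the inclusion of the display-fibrant models in $\A$, and Theorem \ref{theo: sketch} applies.

Let $\mathbf I\subset\X$ consist of the filtered colimits of representables (compare the flat models of \cite{Fr}). In $\Mod(\Spc)$, the subcategory $\mathbf I$ contains the initial object $y(1)$ and is closed under filtered colimits. It is also closed under pushouts along $y(p):y(s)\to y(t)$. Indeed, a map $y(s)\to\colim y(r_i)$ factors through some stage. After passing to a cofinal subdiagram, the pushout is $\colim y(r_i\times_st)$. By transfinite induction, $\mathbf I$ is closed under pushouts along coproducts of maps $y(p)$.

At an object $c$, form $k\,\square\,p$ using colimits in $\Mod(\Spc)$. With $D=K'(c)\smallsetminus K(c)$, the result is
\[
\coprod_{K(c)}y(t)\sqcup\coprod_Dy(s)\longrightarrow\coprod_{K(c)}y(t)\sqcup\coprod_Dy(t).
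\]
Its source and target lie in $\mathbf I$, so it agrees with the strict construction. It follows inductively that all stages of $QP$ and $RQP$ lie objectwise in $\mathbf I$, and that the cell attachments are objectwise pushouts in $\Mod(\Spc)$. By Lemma \ref{lemm: Gamma}, $hN$ preserves these pushouts, as well as the one defining the source of $k\,\square\,p$.

If $k$ is a trivial cofibration, then $hN$ inverts $k\odot s$ and $k\odot t$, because $hN(K\odot t)\simeq h(K\otimes y(t))$ naturally in $K$. So it inverts $k\,\square\,p$ and the corresponding cell attachments. Since $hN$ preserves filtered colimits, it inverts $QP\to RQP$.
\end{proof}

\subsection{Presheaves on a test category}

Let $C$ be a test category. Then $\hC$ has a combinatorial model structure whose cofibrations are the monomorphisms, and whose weak equivalences are detected by the functor
\[
X\longmapsto B(C/X)\simeq\colim_{C\op}X\in\Spc
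\]
\cite[Corollary 4.2.18]{Ci}. This functor identifies $\hC[W^{-1}]$ with $\Spc$. The model structure is therefore regular, with $\Gamma=\colim_{C\op}$. The right adjoint of $\Gamma$ is the constant diagram functor, so $\overline\Gamma$ is the colimit over $C\op$ in $\Mod(\Spc)$. Theorem \ref{theo: sketch} gives the following.

\begin{coro}\label{coro: test}
For every test category $C$ and every rigid sketch, the homotopy colimit functor $\X^{C\op}\to\Mod(\Spc)$ exhibits its target as the localization of $\X^{C\op}$ at the maps it inverts.
\end{coro}

For abelian groups, this is the homology functor $H(C,-)=\mathbb L\!\colim_{C\op}$ considered by Grothendieck \cite{Gr}. Hubert \cite{Hu} calls $C$ \emph{homologically pseudo-test} if it induces an equivalence from the localization of abelian presheaves at the homology isomorphisms to the connective derived category. He proves this for a number of examples, and for test categories satisfying the \emph{strong Whitehead condition}. That condition says that the homology isomorphisms are exactly the weak equivalences of underlying presheaves, and he notes that some test categories fail it.

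\begin{theo}
Every test category $C$ is homologically pseudo-test. More precisely, abelian presheaves on $C$ have a model structure whose weak equivalences are the homology isomorphisms, and $H(C,-)$ identifies its $\infty$-category with $\mathcal D_{\geq0}(\Z)$. An object is fibrant if and only if its underlying presheaf is. Between fibrant objects, the weak equivalences are those of the underlying presheaves.
\end{theo}

\begin{proof}
Take for $\T$ the theory of abelian groups, which is rigid. Then $\Mod(\Spc)\simeq\mathcal D_{\geq0}(\Z)$ by \cite{Ba1} and the Dold--Kan correspondence, and $hN=H(C,-)$. The equivalence follows from Corollary \ref{coro: test}.

The functor $H(C,-)$ preserves finite direct sums, so
\[
h(NP\sqcup EZ)\simeq hNP\sqcup hN\Phi Z\simeq hN(P\oplus\Phi Z)
\]
for all $P$ and $Z$. Thus every $NP$ is tame, and Theorem \ref{theo: main} gives a model structure.

The values of $NP$ are the finite powers of the underlying presheaf of $P$. If that presheaf is fibrant, these powers are fibrant and are homotopy products, so $NP$ is fibrant in $\hMod_\S$. The converse is clear. Weak equivalences between fibrant objects are levelwise, which gives the last claim.
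\end{proof}

\end{document}
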